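\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title[The smallest fragment]{Sharp concentration and limit laws for the smallest fragment in a self-similar fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fragment of size $x$ breaks at rate $x^\alpha$, $\alpha>0$, into finitely many pieces in random proportions. We determine the size of the smallest fragment at large times, previously known with precision only for special splitting rules. Let $s_*$ be the smallest proportion in a split. If $\E \exp(c\log^2 s_*)<\infty$ for some $c>0$, then the logarithm of the smallest size is almost surely deterministic up to $o(1)$ (with rounding in the lattice case), and the first time at which a fragment of at most a given size appears has Gumbel fluctuations. No regularity or arithmetic assumption is needed, and concentration can fail under any weaker moment condition. Under a slightly stronger moment condition the location is given by a closed formula. If $s_*$ has a power tail at zero, the smallest fragment has a Weibull limit instead. Both limit laws come from one Poisson approximation theorem, which covers every binary splitting rule with a negative moment.
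\end{abstract}

\maketitle

\section{Introduction}

The theory of random fragmentation began with Kolmogorov's explanation \cite{Kol} of the lognormal law of crushed particles. Filippov \cite{Fil} let a fragment of size $x$ break at a rate proportional to $x^\alpha$, and Bertoin \cite{B01,B02} and Berestycki \cite{Ber} built the general theory of these \emph{self-similar fragmentations}, which are parametrised by the index $\alpha$ and a dislocation measure $\nu$. For $\alpha>0$, Brennan and Durrett \cite{BD} and Bertoin \cite{B03} showed that a typical fragment at time $t$ has size of order $t^{-1/\alpha}$. It is then natural to ask how far the largest and the smallest fragment deviate from this scale.

Dyszewski, Gantert, Johnston, Prochno and Schmid \cite{DGJPS} answered both questions for the $k$-regular process, in which each fragment breaks into $k$ equal pieces. They showed that each extreme size eventually takes one of two explicit values, and they found a Gumbel law for the times at which the largest fragments disappear. Dyszewski, Johnston, Palau and Prochno \cite{DJPP} then located the largest fragment for a wide class of dislocation measures. For a non-lattice probability measure $\nu$ its size is asymptotic to $(\log t/(\alpha t))^{1/\alpha}$, whatever $\nu$ is.

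Much less is known about the smallest fragment, which does depend on $\nu$. The $2$-regular process of index $1$ is a continuous-time digital search tree \cite{AS}, and Drmota, Fuchs, Hwang and Neininger \cite{DFHN} proved two-point concentration for the height of that tree. Their proof and that of \cite{DGJPS} use the fact that all fragments in one generation have the same size. Uniform binary splitting with $\alpha=1$ is the classical problem of the smallest uniform spacing, and Daly and Wade \cite{DW} treat Kakutani's scheme, formally $\alpha=\infty$. For general rules, the scaling analysis of Cheng and Redner \cite{CR} predicts that the mean density of small fragments is lognormal when the proportions are bounded below, and a power law when they have a power tail. In this article we find the smallest fragment for general dislocation laws.

\begin{df}
Let $\alpha>0$, and let $\nu$ be the law of a random finite sequence $s_1\ge\dots\ge s_N>0$ with $N\ge2$ and $\sum_i s_i=1$. The self-similar fragmentation with index $\alpha$ and dislocation law $\nu$ starts from one fragment of size $1$. Independently of the others, a fragment of size $x$ is replaced at rate $x^\alpha$ by fragments of sizes $xs_1,\dots,xs_N$, drawn afresh from $\nu$.
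\end{df}

The finiteness assumptions are what makes a smallest fragment exist. Throughout, we set
\[
\beta:=1/\alpha,\qquad s_*:=s_N,\qquad \phi(p):=\E\sum_{i=1}^N s_i^{-\alpha p}.
\]
Let $e^{-\beta M_t}$ be the size of the smallest fragment at time $t$, and let $T_h:=\inf\{t:M_t\ge h\}$. Let $\G$ be the closed subgroup of $\R$ generated by the possible values of the $\alpha\log s_i$. Either $\G=\R$, in which case we put $d=0$, or $\G=d\Z$ with $d>0$. We write $\lfloor x\rfloor_\G$ for the largest element of $\G$ not exceeding $x$.

Our first two theorems assume that small pieces are rare, in the following sense:
\begin{equation}\tag{L}\label{L}
\phi\text{ is finite, and }\ \log\phi(\lambda p)=o(p\log\phi(p))\ \text{ as }p\to\infty,\text{ for every }\lambda>1.
\end{equation}
Since $N\le 1/s_*$, we have $\E s_*^{-\alpha p}\le\phi(p)\le \E s_*^{-\alpha p-1}$ for $p\ge0$. It follows that \eqref{L} holds for \emph{every} law with
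\begin{equation}\label{lognormal}
\E\exp(c\log^2s_*)<\infty\quad\text{for some }c>0.
\end{equation}
Indeed, in that case $\log\phi(p)=O(p^2)$, and either $\log\phi(p)\asymp p$ or $\log\phi(p)/p\to\infty$. Condition \eqref{L} also holds if $-\log\P(s_*<e^{-z})\asymp z^\gamma$ for some $\gamma>1$, since then $\log\phi(p)\asymp p^{\gamma/(\gamma-1)}$.

\begin{thmalpha}\label{A}
Assume \eqref{L}. Then $M_t$ is concentrated near
\[
H_0(t):=\log t+\min_{n\ge1}\frac1n\log\Big(t^{1/\alpha}\,\frac{\phi(1)\phi(2)\cdots\phi(n)}{n!}\Big).
\]
More precisely, there is a deterministic function $H$ with $H(t)-\log t\sim H_0(t)-\log t$ such that almost surely, for every $\delta>0$ and all sufficiently large $t$,
\[
\lfloor H(t)-\delta\rfloor_\G\le M_t\le\lfloor H(t)+\delta\rfloor_\G .
\]
If $\E\exp(c|\log s_*|^3)<\infty$ for some $c>0$, one may take $H=H_0$.
\end{thmalpha}

Thus $M_t-H(t)\to0$ in the non-lattice case, and in the lattice case $M_t$ is confined to two values. The formula is easy to evaluate. If $\phi(p)\sim c_0p^{-\theta}e^{p/\kappa}$, then $s_*$ is bounded away from zero, and Stirling's formula gives
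\[
H_0(t)=\log t+\sqrt{\frac{2\beta}{\kappa}\log t}-\frac{1+\theta}2\log(2\beta\kappa\log t)+1+\theta+\frac1{2\kappa}+\log c_0+o(1).
\]
The $k$-regular process has $\theta=0$, $c_0=k$ and $1/\kappa=\alpha\log k$, and we recover the centring in \cite[Theorem B]{DGJPS}. Cutting each interval at a uniform point of its middle third gives $\theta=1$, $c_0=2/\alpha$ and $1/\kappa=\alpha\log3$. For the tails with exponent $\gamma$ above, $H_0(t)-\log t\asymp(\log t)^{\gamma/(2\gamma-1)}$, so every power of $\log t$ between $1/2$ and $1$ occurs.

Next we identify the fluctuations. Let $t_h$ be the time by which, on average, one split has produced a fragment of size at most $e^{-\beta h}$.

\begin{thmalpha}\label{B}
Assume \eqref{L}, and define $p_h$ by $\phi(p_h)=e^h/t_h$. Then $p_h\to\infty$ and
\[
\lim_{h\to\infty}\P\big(p_h(T_h/t_h-1)>r\big)=\exp(-e^{r}),\qquad r\in\R.
\]
If the law of a size-biased pick from $(s_1,\dots,s_N)$ is not singular with respect to Lebesgue measure, then $H$ can be chosen so that in addition
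\[
\lim_{t\to\infty}\P\big(p_{H(t)}(M_t-H(t))\le r\big)=\exp(-e^{-r}),\qquad r\in\R.
\]
\end{thmalpha}

The first statement needs no lattice, non-lattice or Diophantine hypothesis. The second needs some hypothesis, since it is false in the lattice case. Our next result shows that \eqref{lognormal} is the best possible moment condition for concentration.

\begin{thmalpha}\label{C}
Let $\alpha>0$ and let $\psi\ge0$ be measurable with $\psi(z)=o(z^2)$ as $z\to\infty$. There is a binary non-lattice law $\nu$, with $\phi$ finite and $\E\exp\psi(|\log s_*|)<\infty$, such that $M_t-H(t)$ is not tight as $t\to\infty$ for any deterministic $H$.
\end{thmalpha}

Finally we consider laws under which small pieces are common. Here we use the weak assumption
\begin{equation}\tag{P}\label{P}
\E s_*^{-c}<\infty\ \text{ for some }c>0,\qquad \E\exp(\lambda\log^2N)<\infty\ \text{ for every }\lambda>0 .
\end{equation}
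Its second part holds whenever $N$ is bounded or has an exponential tail.

\begin{thmalpha}\label{D}
Assume \eqref{P}, and suppose that $F(x):=\P(s_*\le x)$ is regularly varying at $0$ with index $\theta>0$. Let $C_*$ be the constant in \eqref{Cstar}, and choose $\delta_t$ with $C_*t^\beta F(\delta_t)\to1$. Then
\[
\lim_{t\to\infty}\P\big(e^{-\beta M_t}>x\,\delta_t\,t^{-\beta}\big)=\exp(-x^\theta),\qquad x>0.
\]
\end{thmalpha}

In Section \ref{s2} we describe the associated branching random walk and state the two results behind these theorems: a Poisson approximation, valid under either \eqref{L} or \eqref{P}, and an estimate of its mean. Section \ref{s3} contains preliminaries. The mean is estimated in Section \ref{s4}, and the Poisson approximation is proved in Section \ref{s5}. Theorems \ref{A}--\ref{D} are deduced in Section \ref{s6}.

\section{The associated branching random walk}\label{s2}

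\subsection{Representation as a branching random walk}

We follow the genealogical description in \cite{Ath,DGJPS}. Each fragment that ever exists is a vertex $u$ of a tree, with generation $|u|$ and ancestors $u_0,\dots,u_{|u|}=u$. The vertices carry independent marks, each consisting of a sample $(s_i(u))_{i\le N(u)}$ from $\nu$ and an independent standard exponential variable $W_u$. If $u$ has size $e^{-\beta V(u)}$, we call $V(u)$ its \emph{level}. The fragment $u$ breaks at time
\[
D(u):=\sum_{j=0}^{|u|}e^{V(u_j)}W_{u_j}.
\]
The family $(D(u))$ is the \emph{expanding branching random walk}. Its step sizes are now random, being governed by the levels.

Put $Z:=-\alpha\log s_*$, so that the smallest child of $u$ has level $V^+(u):=V(u)+Z(u)\in\G$. We call $u$ an \emph{$h$-split} if $V^+(u)\ge h$. For $h>0$, $T_h$ is the smallest value of $D(u)$ over all $h$-splits. Let
\[
m_h(t):=\E\,\#\{u:V^+(u)\ge h,\ D(u)\le t\},\qquad h\in\R .
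\]
This is nonincreasing in $h$. As a function of $t$ it is continuous and increases strictly from $0$ to $\infty$ (it is finite by Lemma \ref{moments}), and $m_h(t_h)=1$. Note that $m_0(t)$ is the mean number of all splits by time $t$.

Let $Y>0$ be the size-biased step, defined by $\E f(Y)=\E\sum_is_if(-\alpha\log s_i)$. Then $\E e^{(p+\beta)Y}=\phi(p)$. Let $S_n=Y_1+\dots+Y_n$ be the corresponding random walk. The many-to-one formula states that
\begin{equation}\label{mto}
\E\sum_{|u|=n}f(V(u_0),\dots,V(u_n))=\E\big[e^{\beta S_n}f(S_0,\dots,S_n)\big].
\end{equation}
With $(W_j)$ independent standard exponentials, independent of the walk, the perpetuity of \cite{DGJPS} becomes $K_\infty:=\sum_{j\ge0}e^{-S_j}W_j$. The constant in Theorem \ref{D} is
\begin{equation}\label{Cstar}
C_*:=\frac{\E K_\infty^{-\sigma}}{\sigma\,\E Y},\qquad\sigma:=\frac{1+\theta}{\alpha}.
\end{equation}

\subsection{Smallest fragments in the process}

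Our most general result reduces the law of the smallest fragment to a first moment.

\begin{thmalpha}\label{E}
Assume \eqref{L} or \eqref{P}. As $h\to\infty$, the points $m_h(D(u))$, where $u$ ranges over the $h$-splits, converge in distribution to a Poisson process of unit rate on $\R_+$. In particular,
\[
\lim_{h\to\infty}\ \sup_{t\ge0}\big|\P(M_t<h)-e^{-m_h(t)}\big|=0.
\]
\end{thmalpha}

To describe $m_h$ under \eqref{L}, define the positive nonincreasing functions
\[
A(v):=\E\exp\Big(-\sum_{j\ge0}(v-S_j)_+\Big),\qquad b(v):=\int_\R e^{\beta w}A(w)\,\P(Z\ge v-w)\,dw .
\]
The first is a simplified form of the Laplace transform $\E\exp(-e^vK_\infty)=\E\prod_j(1+e^{v-S_j})^{-1}$. We shall see that $b$ is finite and continuous. For large $v$ define $p(v)$ by $\phi(p(v))=e^v$, and for large $h$ define $v_h$ and $\Psi(h)$ by
\begin{equation}\label{vh}
e^{\beta(h-v_h)}\,b(v_h)=1,\qquad\Psi(h):=h-v_h+\log p(v_h)-1 .
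\end{equation}

\begin{thm}\label{mean}
Assume \eqref{L}, let $h\to\infty$ in $\G$, and write $p=p(v_h)$. Then $\log t_h=\Psi(h)+o(1)$, and $m_h(t_h(1+r/p))\to e^r$ for every $r\in\R$. For each $\delta\in(0,1)$ there is $c>0$ such that $m_h((1-\delta)t_h)\le e^{-cp}$ for large $h$.
\end{thm}

Here is the idea. Forcing a fragment of level $x+r$ to break within a time of order $e^x$ costs a factor $e^{-r}$. The ancestors of the first $h$-split behave typically up to the level $x=h-v_h$, and then make a \emph{dash} of rapid splits. A sum of $n$ such lifetimes has a left tail of order $t^n$, so Theorem \ref{mean} amounts to saying that the dash has about $p$ steps.

The difficulty in both theorems is that, for arbitrary $\nu$, we have no local limit theorem and no rate in the renewal theorem. We therefore work with errors of size $e^{O(p)}$ or $e^{o(h)}$, and prove estimates strong enough to absorb them (Lemmas \ref{dash} and \ref{lln}).

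\section{Preliminaries on the expanding branching random walk}\label{s3}

We write $c,C$ for positive finite constants whose values may change. They may depend on $\nu$, $\alpha$ and on parameters that have been fixed, but never on $h$, $t$ or $v$. Both \eqref{L} and \eqref{P} imply that $\phi(q)<\infty$ for some $q>0$, and we assume this from now on. In particular $\E N$ and $\E Y$ are finite. We also recall that the renewal measure of $(S_n)$ gives bounded mass to intervals of unit length.

\subsection{Moments}

Let $(V_t)$ be the level of the tagged fragment. It starts at $0$ and jumps at rate $e^{-V_t}$, with steps distributed as $Y$. By \eqref{mto}, the mean of $\sum f(V(u))$ over the fragments present at time $t$ is $\E[e^{\beta V_t}f(V_t)]$.

\begin{lemma}\label{moments}
If $k\in\R$ and $\E e^{kY}<\infty$, then $\E e^{kV_t}\le C(1+t)^k$. If $q\ge0$, then
\begin{align}
\E\sum_{u:D(u)\le t}e^{qV(u)}&\le Ct(1+t)^{q+\beta-1}&&\text{provided }\phi(q-1)<\infty,\label{mom1}\\
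m_h(t)&\le Ce^{-qh}\,t(1+t)^{q+\beta-1}&&\text{provided }\phi(q)<\infty.\label{mom2}
\end{align}
\end{lemma}

\begin{proof}
The function $\mu_k(t):=\E e^{kV_t}$ is finite, because the jump rate is at most $1$, and it satisfies $\mu_k'=(\E e^{kY}-1)\mu_{k-1}$. For $k<0$, Jensen's inequality gives $\mu_k'\le-c\mu_k^{1+1/|k|}$, and the bound follows. The case $k=0$ is trivial, and $k>0$ follows by integration and induction on $\lceil k\rceil$. The left side of \eqref{mom1} equals $\int_0^t\mu_{q+\beta-1}(r)\,dr$. Finally, $Z(u)$ is independent of $(V(u),D(u))$, so Markov's inequality gives \eqref{mom2}.
\end{proof}

\subsection{Restarting from a higher level}

By self-similarity, a fragmentation started from level $s$ has on average
\[
g_t(s):=m_{h-s}(te^{-s})
\]
$h$-splits by time $t$. Let $\iota(s):=\min\{j:S_j\ge s\}$. By the renewal theorem, in its lattice or non-lattice form, for each $\eta>0$ there are $L_\eta$ and $c_\eta>0$ such that
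\begin{equation}\label{hit}
\P(S_{\iota(s)}\le s+\eta)\ge c_\eta\qquad\text{for all }s\in\G,\ s\ge L_\eta.
\end{equation}

\begin{lemma}\label{restart}
For each $\eta>0$ there is $C_\eta$ such that, for all $h\in\R$, $t>0$ and $s\in\G$ with $s\ge L_\eta$,
\[
e^{\beta s}g_t(s)\le C_\eta\exp\big(C_\eta(s-\log t)_+^2\big)\,m_h(e^{2\eta}t).
\]
\end{lemma}

\begin{proof}
Let $\iota=\iota(s)$ and $B:=\sum_{j<\iota}e^{S_j}W_j$. We count only the $h$-splits in the subtrees rooted at the first vertices of level at least $s$. Since $e^{2\eta}-\eta\ge e^\eta$, formula \eqref{mto} gives
\[
m_h(e^{2\eta}t)\ge e^{\beta s}g_t(s)\,\P(S_\iota\le s+\eta,\ B\le\eta t).
\]
Put $r_j:=s-S_j$, $\varepsilon:=\eta te^{-s}$ and $k(x):=-\log(1-e^{-x})$. The bound on the renewal measure and Markov's inequality provide constants $C',C''$ such that each of the events
\[
\sum_{j<\iota}e^{-r_j/2}\le C',\qquad\sum_{j<\iota}k(\varepsilon e^{r_j/2}/C')\le C''\big(1+(s-\log t)_+^2\big)
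\]
has probability at least $1-c_\eta/3$. So with probability at least $c_\eta/3$, both occur and $S_\iota\le s+\eta$. Given such a path, $B\le\eta t$ as soon as $W_j\le\varepsilon e^{r_j/2}/C'$ for all $j<\iota$. This has probability at least $\exp(-C''(1+(s-\log t)_+^2))$.
\end{proof}

\section{Left tails for the expanding branching random walk}\label{s4}

In this section we assume \eqref{L} and prove Theorem \ref{mean}. The function $\Lambda:=\log\phi$ is convex, with $\Lambda(0)>0$ and $\Lambda'(0)>0$. Its inverse $p(\cdot)$ is concave, so $p(v')\sim p(v)$ when $v'\sim v\to\infty$. For large $v$ write
\[
p=p(v),\qquad y=y(v):=\Lambda'(2p)+\log p .
\]
Convexity gives $p\le Cv$, $v\le Cpy$ and $\Lambda'(2p)\le\Lambda(3p)/p$. Hence \eqref{L} implies $y=o(\Lambda(\delta p))$ for every $\delta>0$. Therefore
\begin{equation}\label{scales}
y=o(v),\qquad p(\lambda y)=o(p)\ \text{ for every }\lambda>0,\qquad\log v\le C\log^2p,
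\end{equation}
where the last bound comes from iterating $\Lambda(2p)\le p\Lambda(p)$. Finally, let
\[
\Phi_n:=\phi(1)\cdots\phi(n),\qquad a(v):=\max_{n\ge0}\,(nv-\log\Phi_n).
\]
The maximum is attained at $n=\lfloor p\rfloor$, and $a(v)\le pv$.

\subsection{First estimates on $A$ and $b$}

For $q>0$ write $\hat f(q):=\int_\R e^{qw}f(w)\,dw$. If $f$ is nonincreasing, then
\begin{equation}\label{chernoff}
f(w)\le q\hat f(q)e^{-qw}.
\end{equation}
Conditioning on the first step gives $e^{w_+}A(w)=\E A(w-Y)$, and $A=1$ on $(-\infty,0]$. It follows that
\[
\hat A(q+1)+\frac1{q(q+1)}=\phi(q-\beta)\,\hat A(q).
\]
This is a variant of the usual moment recursion for exponential functionals \cite{BY}. As $A(w)\le e^{-w_+}$, $\hat A$ is finite on $(0,1)$, and hence on $(0,\infty)$. In particular $b$ is finite and continuous. Since $\hat A\ge A(1)>0$, iterating the recursion gives $\hat A(n+1+\beta)\asymp\Phi_n$. Moreover $n\hat b(n)=\hat A(n+\beta)\,\E e^{nZ}$, and $\phi(n-\beta)\le\E e^{nZ}\le\phi(n)$.

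Set $q_n:=n+1+\beta$ if $f=A$, and $q_n:=n$ if $f=b$. We have shown that
\begin{equation}\label{mellin}
\log\hat f(q_n)=\log\Phi_n+O(y)\quad(1\le n\le2p),\qquad n\hat b(n)\le C\Phi_n .
\end{equation}

\begin{lemma}\label{crude}
Let $f\in\{A,b\}$. There is a constant $C_1$ such that, for large $v$ and each choice of sign, there are an integer $n\sim p$ and a point $v_\pm$ with $0\le\pm(v_\pm-v)\le2C_1y$ and
\begin{equation}\label{touch}
f(v_\pm)\ge\frac{\hat f(q_n)e^{-q_nv_\pm}}{4C_1y}.
\end{equation}
Moreover, for large $v$ and all $\Delta\in\R$,
\begin{equation}\label{crudeeq}
|\log f(v)+a(v)|\le Cpy,\qquad\log\frac{f(v+\Delta)}{f(v)}\le-p\Delta+Cpy+C|\Delta| .
\end{equation}
\end{lemma}

\begin{proof}
Let $v':=v\pm C_1y$ and $n:=\lfloor p(v')\rfloor\sim p$. Let $X$ have density $e^{q_nw}f(w)/\hat f(q_n)$. By \eqref{mellin}, $\E e^{X}=e^{v'+O(y)}$ and $\E e^{-X}=e^{-v'+O(y)}$, with constants that do not depend on $C_1$ once $v$ is large. So for $C_1$ large, $\P(|X-v'|\le C_1y)\ge1/2$. This gives \eqref{touch}.

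It follows that $\log f(v)\ge\log f(v_+)\ge\log\Phi_n-nv-Cpy\ge-a(v)-Cpy$. On the other hand, \eqref{chernoff} with $n=\lfloor p\rfloor$ gives $\log f(v+\Delta)\le-a(v)-q_n\Delta+Cy$. These two bounds imply \eqref{crudeeq}.
\end{proof}

In particular, for large $v$,
\begin{equation}\label{Alower}
-\log A(v)\le2vp(v).
\end{equation}

\subsection{The length of the dash}

Let $\Q_w$ be the law of the sequence $R_j:=w-S_j$, $j\ge0$, tilted by the density $\exp(-\sum_j(R_j)_+)/A(w)$. It describes the levels of the ancestors, read backwards from the end of the dash. Let $\Q^v$ be the mixture of the $\Q_w$ in which $w$ has density $e^{\beta w}A(w)\P(Z\ge v-w)/b(v)$. We use the same symbols for expectations. Put
\[
\tau(x):=\#\{j:R_j>x\},\qquad U:=\sum_je^{-|R_j|},
\]
and note that $|\tau(x)-\tau(0)|\le e^{|x|}U$.

Under these laws $(R_j)$ is a Markov chain whose downward step from $w$ has law proportional to $A(w-r)\P(Y\in dr)$. Since $A$ is nonincreasing, this step is stochastically larger than $Y$. The number of visits to any unit interval is therefore dominated by $\#\{j:S_j\le1\}$, which has all exponential moments. By Jensen's inequality,
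\begin{equation}\label{U}
\sup_w\Q_w[e^{\xi U}]<\infty\qquad\text{for every }\xi>0.
\end{equation}

Let $(f,\Q)$ be either $(A,\Q_v)$ or $(b,\Q^v)$. We claim that for $\Delta\ge0$,
\begin{equation}\label{surgery}
f(v-\Delta)\ge e^{-\beta\Delta}f(v)\,\Q\big[e^{\Delta\tau(\Delta)}\big],\qquad
f(v+\Delta)\ge A(\Delta)f(v)\,\Q\big[e^{-\Delta\tau(0)}\big].
\end{equation}
Take first $f=A$. Lowering the path by $\Delta$ reduces $\sum_j(R_j)_+$ by at least $\Delta\tau(\Delta)$, which gives the first bound. Raising it by $\Delta$ adds $\Delta$ to each of the first $\tau(0)$ terms. By the strong Markov property at time $\tau(0)$, the remaining terms contribute a factor $A(R_{\tau(0)}+\Delta)\ge A(\Delta)$. This gives the second bound. The case $f=b$ follows by integration, because
\[
b(v\pm\Delta)=e^{\pm\beta\Delta}\int e^{\beta w}A(w\pm\Delta)\P(Z\ge v-w)\,dw.
\]

\begin{lemma}\label{dash}
For all $\delta,\xi>0$ and all large $v$,
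\begin{equation}\label{superexp}
\Q^v\big(|\tau(0)-p|>\delta p\ \text{ or }\ U>\delta p\big)\le e^{-\xi p}.
\end{equation}
Moreover, for each fixed $\Delta\in\R$,
\begin{equation}\label{increment}
\log b(v+\Delta)-\log b(v)=-p\Delta+o(p).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{U} and Markov's inequality, \eqref{superexp} will follow if we show that for every $\xi>0$,
\begin{equation}\label{mgf}
\log\Q^v[e^{\pm\xi\tau(0)}]\le\pm\xi p+o(p).
\end{equation}
Fix $\lambda\ge1$ and take $\Delta:=\lambda y$, which tends to infinity. By \eqref{Alower} and \eqref{scales}, $-\log A(\Delta)=o(p\Delta)$. We insert \eqref{crudeeq} into \eqref{surgery}, and use Jensen's inequality to pass from the exponent $\Delta$ to $\xi$. For both choices of $\Q$ we obtain
\begin{equation}\label{twobounds}
\begin{aligned}
\log\Q[e^{-\xi\tau(0)}]&\le-\xi p+C\xi p/\lambda+o(p),\\
\log\Q[e^{\xi\tau(\Delta)}]&\le\xi p+C\xi p/\lambda+o(p),
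\end{aligned}
\end{equation}
with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ proves \eqref{mgf} with the minus sign.

For the plus sign we must also count the steps between $\Delta$ and $0$. Let
\[
\Gamma(r):=\sup_{w\le\Lambda(r)}\log\Q_w[e^{\xi\tau(0)}],
\]
which is finite because the steps dominate $Y$. The strong Markov property at time $\tau(\Delta)$ gives
\begin{equation}\label{rec}
\log\Q[e^{\xi\tau(0)}]\le\log\Q[e^{\xi\tau(\Delta)}]+\Gamma(p(\Delta)).
\end{equation}
Apply this first to the laws $\Q_v$, with $\lambda=1$. Since $p(y)\le p/2$ for large $v$, \eqref{twobounds} yields $\Gamma(r)\le Cr+\Gamma(r/2)$ for large $r$. Hence $\Gamma(r)=O(r)$. For any fixed $\lambda$, the last term in \eqref{rec} is therefore $o(p)$ by \eqref{scales}. Now \eqref{rec} for $\Q^v$ and \eqref{twobounds} complete the proof of \eqref{mgf}.

Finally, fix $\Delta>0$. By \eqref{superexp}, $\tau(0)/p$ and $\tau(\Delta)/p$ tend to $1$ in probability. The second bound in \eqref{surgery} at $v$, and the first at $v+\Delta$, then give \eqref{increment}. Negative $\Delta$ follows by changing the base point.
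\end{proof}

We record some consequences for the quantities in \eqref{vh}. The function $\beta v-\log b(v)$ is continuous and strictly increasing, so $v=v_h$ is well defined. Since $b$ decays faster than any exponential, $v=o(h)$. By \eqref{crudeeq}, $h\le Cpv$. Together with \eqref{scales}, this gives
\begin{equation}\label{hscales}
p\le Cv=o(h),\qquad h\le Cpv,\qquad p\ge\exp(c\sqrt{\log h}).
\end{equation}
By \eqref{increment}, $v_{h+s}-v_h\to0$ if $|s|=o(p)$. Therefore
\begin{equation}\label{slow}
\Psi(h+s)-\Psi(h)=s+o(1)\qquad\text{if }|s|=o(p).
\end{equation}

\subsection{From the stationary walk back to the tree}

For a vertex $u$ and $x\in\R$, put $r_j:=V(u_j)-x$ for $0\le j\le|u|$, and let
\[
\omega_x(u):=\exp\Big(-\sum_j(r_j)_+\Big),\qquad\tau_x(u):=\#\{j:r_j>0\},\qquad U_x(u):=\sum_je^{-|r_j|}.
\]
We call $u$ \emph{$\delta$-regular at $x$} if $|\tau_x(u)-p|\le\delta p$ and $U_x(u)\le\delta p$. Define
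\[
J(x,h):=\E\sum_u\omega_x(u)\one\{V^+(u)\ge h\},
\]
and let $J_\delta(x,h)$ be the same expression restricted to the vertices that are not $\delta$-regular at $x$. The function $J$ is nondecreasing in $x$ and nonincreasing in $h$.

\begin{lemma}\label{transfer}
Let $h\to\infty$ in $\G$, and put $v=v_h$, $p=p(v)$ and $x=h-v$. Then $J(x,h)=e^{o(p)}$. For all $\delta,\xi>0$, eventually $J_\delta(x,h)\le e^{-\xi p}$.
\end{lemma}

\begin{proof}
We first give the walk its stationary delay. Substituting $w=s+S_n$ and reversing the order of the steps shows that, for any nonnegative functional $f$,
\[
\int_0^\infty\P(Y>s)\sum_{n\ge0}\E f(s+S_n,\dots,s+S_0)\,ds=\int_0^\infty\E f(w-S_0,w-S_1,\dots)\,dw,
\]
where the sequence on the right stops at its last nonnegative term. Hence, by \eqref{mto}, for all $x'\ge0$ and $h'\in\R$,
\begin{equation}\label{stationary}
\int_0^\infty\P(Y>s)e^{\beta s}J(x'-s,h'-s)\,ds=e^{\beta x'}\int_{-x'}^\infty e^{\beta w}A(w)\P(Z\ge h'-x'-w)\,dw .
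\end{equation}
The right side is at most $e^{\beta x'}b(h'-x')$, and it falls short of this by at most $\alpha\P(Z\ge h')$.

\emph{Upper bounds.} Fix $\eta>0$. For $s\in[0,\eta]$ we have $J(x,h)\le J(x+\eta-s,h-s)$. So \eqref{stationary}, \eqref{increment} and \eqref{vh} give
\[
J(x,h)\le Ce^{\beta x}b(v-\eta)=e^{\eta p+o(p)}.
\]
If $|x'-x|\le1$, then $U_x$ and $|\tau_x-\tau_{x'}|$ are at most $eU_{x'}$. A vertex that is $\delta/4$-regular at $x'$ is therefore $\delta$-regular at $x$. Also, extending the reversed path below level $0$ does not change $\tau$, and can only increase $U$. The same argument with $\eta=1$ thus gives
\[
J_\delta(x,h)\le Ce^{\beta x}b(v-1)\,\Q^{v-1}\big(|\tau(0)-p|>\delta p/4\ \text{ or }\ U>\delta p/4\big).
\]
The factor in front of the probability is $e^{O(p)}$, so Lemma \ref{dash} gives the claim about $J_\delta$.

\emph{Lower bound.} Fix $\eta>0$ and put $L:=L_\eta+d$. Let $s\in[L,x]$ and $s':=\lfloor s\rfloor_\G$. Ancestors of level below $s'$ do not contribute to $\omega_x$. Stopping at the first vertices of level at least $s'$ and using \eqref{hit}, we get
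\[
J(x,h)\ge ce^{\beta s'}J(x-s'-\eta,h-s')\ge ce^{\beta s}J(x-s-\eta,h-s).
\]
The second step uses $h\in\G$, which makes $V^+(u)\ge h-s'$ equivalent to $V^+(u)\ge h-s$.

Write $s=L+r$, integrate against $\P(Y>r)\,dr$ over $[0,x-L]$, and compare with \eqref{stationary} for $x'=x-L-\eta$ and $h'=h-L$. In the omitted range $r>x-L$ we have
\[
J(x'-r,h'-r)\le J(0,0)=\sum_{n\ge0}\prod_{j=1}^n\phi(-j)<\infty.
\]
As $Y$ and $Z$ have all exponential moments, we conclude that
\[
J(x,h)\ge ce^{\beta x}b(v+\eta)-O(e^{-x})=e^{-\eta p+o(p)},
\]
using $p=o(x)$. Since $\eta$ is arbitrary, $J(x,h)=e^{o(p)}$.
\end{proof}

\subsection{Proof of Theorem \ref{mean}}

Keep the notation of Lemma \ref{transfer}. Given the levels, let $G_u$ be the distribution function of $X:=e^{-x}D(u)=\sum_je^{r_j}W_{u_j}$. Then
\begin{equation}\label{mG}
m_h(te^x)=\E\sum_uG_u(t)\one\{V^+(u)\ge h\},\qquad G_u(t)\le e^t\prod_j(1+e^{r_j})^{-1}\le e^t\omega_x(u).
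\end{equation}
Let $\delta=\delta_h$ tend to $0$ so slowly that $p^{-1}\log J_\delta(x,h)\to-\infty$. We claim that, uniformly over $\delta$-regular vertices and over $\theta$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{path}
G_u(\theta p)=\omega_x(u)(e\theta)^pe^{o(p)},\qquad\frac{G_u'(\theta p)}{G_u(\theta p)}=\frac1\theta+o(1).
\end{equation}

Given the levels, $X$ has Laplace transform
\[
\E e^{-X/\theta}=\prod_j(1+e^{r_j}/\theta)^{-1}=\omega_x(u)\,\theta^{\tau_x(u)}e^{O(U_x(u))}=\omega_x(u)\theta^pe^{o(p)}.
\]
Markov's inequality gives the upper bound in the first claim. Under the law tilted by $e^{-X/\theta}$, the variable $X$ is a sum of independent exponentials with means $(1/\theta+e^{-r_j})^{-1}$. Its mean is $\theta\tau_x(u)+O(U_x(u))=\theta p+o(p)$, and its variance is $O(p)$. By Chebyshev's inequality, $G_u(\theta'p)\ge\omega_x(u)(e\theta)^pe^{-o(p)}$ for each $\theta'>\theta$, which gives the lower bound.

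For the second claim, note that $X$ has a log-concave density, so $\log G_u$ is concave. The concave functions $\theta\mapsto p^{-1}\log(G_u(\theta p)/\omega_x(u))$ converge to $\log(e\theta)$. Their derivatives therefore converge too, locally uniformly. This proves \eqref{path}.

By \eqref{mG} and Lemma \ref{transfer}, the irregular vertices contribute a vanishing fraction of $m_h(\theta pe^x)$, and
\[
m_h(\theta pe^x)=(e\theta)^pe^{o(p)}.
\]
Hence $t_h\sim pe^{x-1}=e^{\Psi(h)}$, and the bound on $m_h((1-\delta)t_h)$ holds for every fixed $\delta$. By the second part of \eqref{path}, replacing $t_h$ by $t_h(1+r/p)$ multiplies each regular term by $e^r+o(1)$. \qed

\section{The leftmost particles in the expanding branching random walk}\label{s5}

This section proves Theorem \ref{E}. We shall condition on a generation of order $\log t$, and we need the conditional mean number of $h$-splits to be almost deterministic. The next lemma, proved in the appendix, gives this for functions with no regularity at all.

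\begin{lemma}\label{lln}
For each $n$, let $f=f^{(n)}:\R\to\R_+$ be measurable, with $\E f(S_n)=1$ and $\sup f\le e^{o(n)}$. Put $f_k(s):=\E f(s+S_{n-k})$. Then, as $n\to\infty$, $f_k(S_k)\to1$ in $L^1$ for each fixed $k$, and
\[
\sum_{|u|=n}e^{-\beta V(u)}f(V(u))\to1\quad\text{in }L^1.
\]
\end{lemma}

We may assume that $h\in\G$, since rounding $h$ up to $\G$ does not change the $h$-splits. Fix $0<c_1<\dots<c_r$. Define $t^{(i)}$ by $m_h(t^{(i)})=c_i$, and put $t:=t^{(r)}$ and $\ell:=\log t$. We must show that the numbers of $h$-splits by the times $t^{(i)}$ converge jointly to the values of a unit Poisson process at the $c_i$.

By \eqref{mom2}, $t\to\infty$. Lemma \ref{restart} with $\eta=1$ gives $m_h(te^{-2-s})\le Ce^{-\beta s}c_r$ for $s\in\G\cap[L_1,\ell-2]$. Hence $t^{(1)}\ge ct$.

\subsection{Preliminary estimates}

Let $\rho:=\E\sum_is_i^2<1$, so that $\E\sum_{|u|=k}e^{-2\beta V(u)}=\rho^k$. By \eqref{mom1} with $q=1$, the mean number of vertices with $D(u)\le e^2t$ and $V(u)>(2+\beta)\ell$ is $O(1/t)$. In generation $k$, the mean number with $V(u)\le(2+\beta)\ell$ is at most $t^{2\beta(2+\beta)}\rho^k$. So there is $C_0$ such that
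\begin{equation}\label{generation}
\E\,\#\{u:D(u)\le e^2t,\ |u|+1>C_0\ell\}=O(1/t).
\end{equation}
For $\lambda\ge1$, a change of variables shows that, given the levels, $\P(D(u)\le\lambda t')\le\lambda^{|u|+1}\P(D(u)\le t')$. Therefore
\begin{equation}\label{dilation}
m_h(\lambda t')\le\lambda^{C_0\ell}m_h(t')+O(1/t),\qquad t'\le t,\quad1\le\lambda\le e^2 .
\end{equation}
Combining this with Lemma \ref{restart}, we get for each $\eta\in(0,1]$
\begin{equation}\label{fbound}
e^{\beta s}g_t(s)\le C_\eta\exp\big(C_\eta(s-\ell)_+^2+2C_0\eta\ell\big),\qquad s\in\G,\ s\ge L_\eta .
\end{equation}

Choose $q>0$ with $\phi(q)<\infty$, and then $\kappa>0$ with $\phi(q)^\kappa\le e^{q/4}$. Set
\[
n:=\lfloor\kappa\ell\rfloor,\qquad I:=[\,n\E Y/2,\ \ell/2\,].
\]
Nothing below is affected if $n$ and the endpoints of $I$ are changed by $O(1)$.

\begin{lemma}\label{Rlemma}
There is $R=R_h$ such that $g_t(s)\le e^{-R}$ for all $s\in\G$ with $s\ge n\E Y/2$, and
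\[
\ell e^{-R/2}\to0,\qquad t^{2\beta}\,\E[N;N>e^{R/2}]\to0 .
\]
\end{lemma}

\begin{proof}
Use \eqref{fbound} with $\eta$ small, and then choose $c'>0$ small. This gives $g_t(s)\le t^{-c}$ for $n\E Y/2\le s\le\ell+c'\sqrt\ell$. For larger $s$, \eqref{mom2} with $q=0$ gives $g_t(s)\le Ce^{-c'\sqrt\ell}$. Under \eqref{P} we can therefore take $R=c'\sqrt\ell/2$.

Under \eqref{L}, let $v=v_h$ and $p=p(v)$. By Theorem \ref{mean} and \eqref{hscales}, we have $h-\ell\sim v$, $\log\ell=o(v)$, $v=o(\ell)$ and $\ell\le Cpv$. For $s\ge\ell$, \eqref{mom2} with $q=1$ gives $g_t(s)\le Ce^{-(h-\ell)}$. We take $R=v/2$. Since $N\le e^{\beta Z}$, for every fixed $\lambda>0$ we have
\[
\E[N;N>e^{v/4}]\le\phi(\lambda p+\beta)\,e^{-\lambda\alpha pv/4}=e^{-\lambda\alpha pv/4+o(pv)},
\]
by \eqref{L}. Taking $\lambda$ large finishes the proof.
\end{proof}

\subsection{The conditional mean}

Call a vertex of generation $n$ \emph{typical} if its level lies in $I$ and it is born by time $t^{3/4}$. We claim that, by time $t$, the mean number of $h$-splits outside the subtrees rooted at typical vertices is $o(1)$. There are three contributions.

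\emph{Early generations and high levels.} If $h\le s\le\ell$, then $g_t(s)\ge1-e^{-1}$. So Lemma \ref{Rlemma} forces $h>\ell/2$. The mean number of vertices with $|u|\le n$ and $V^+(u)>\ell/2$ is at most $C\ell\phi(q)^ne^{-q\ell/2}=o(1)$. This disposes of the $h$-splits before generation $n$. Since $g_t(s)\le1$ for $s>\ell/2$ in $\G$, it also disposes of the subtrees whose roots have level above $\ell/2$.

\emph{Low levels.} These subtrees contribute at most $\E[e^{\beta S_n}g_t(S_n);S_n<n\E Y/2]$, and the event here has probability at most $e^{-cn}$. On $\{S_n\ge L_\eta\}$ we use \eqref{fbound} with $\eta$ small. On $\{S_n<L_\eta\}$ the integrand is $O(t^\beta)$, while the probability of this event decays faster than any exponential in $n$.

\emph{Late births.} Given the levels, a vertex of generation $n$ with level in $I$ is born after time $t^{3/4}$ with probability at most $nt^{-1/4}$. By \eqref{fbound}, $e^{\beta s}g_t(s)\le t^{o(1)}$ on $I\cap\G$. So the contribution is at most $t^{-1/4+o(1)}$. This proves the claim.

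\smallskip
Let $\mathcal F$ be generated by the marks of the generations before $n$. Let $\mu_i$ be the conditional mean, given $\mathcal F$, of the number of $h$-splits by time $t^{(i)}$ in the subtrees of typical vertices. By the claim, $\E\mu_i\to c_i$. Put
\begin{equation}\label{fdef}
f(s):=e^{\beta s}g_{t^{(i)}}(s)\one\{s\in I\cap\G\}.
\end{equation}
Then $\mu_i\le\sum_{|u|=n}e^{-\beta V(u)}f(V(u))$. By the estimate on late births and \eqref{dilation}, the mean of this sum satisfies
\[
\E f(S_n)\le m_h(t^{(i)}+t^{3/4})+o(1)=c_i+o(1).
\]
Hence $\E f(S_n)\to c_i$, and the sum differs from $\mu_i$ by $o(1)$ in $L^1$. Since $\sup f\le e^{o(n)}$, Lemma \ref{lln} applies to $f/\E f(S_n)$ and gives
\begin{equation}\label{condmean}
\mu_i\to c_i\quad\text{in }L^1.
\end{equation}

\subsection{Absence of clusters and proof of Theorem \ref{E}}

Call $u$ \emph{tame} if $|u|+1\le C_0\ell$ and $N(u_j)\le e^{R/2}$ for all $j\le|u|$. By \eqref{generation}, \eqref{mom2} and Lemma \ref{Rlemma}, the mean number of vertices that break by time $t$ and are not tame is at most
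\[
O(1/t)+m_0(t)\,\E\big[1+Nm_0(t);\,N>e^{R/2}\big]=o(1).
\]

Now let $u$ be a tame $h$-split with $D(u)\le t$ in the subtree of a typical vertex, and condition on the marks of $u_0,\dots,u_{|u|}$. Off this line, the subtree consists of at most $C_0\ell e^{R/2}$ independent fragmentations, each started from a level at least $n\E Y/2$. By Lemma \ref{Rlemma}, they contain on average at most $C_0\ell e^{-R/2}=o(1)$ $h$-splits by time $t$. Of any two distinct vertices, at least one is off the line of the other. So the mean number of pairs of tame $h$-splits by time $t$ that share a typical ancestor is at most $c_r\cdot o(1)$.

For typical $u$, let $\xi_u(t')$ be the number of $h$-splits in its subtree by time $t'$. We have shown that
\[
\E\sum_u\xi_u(t)\one\{\xi_u(t)\ge2\}\to0.
\]
Given $\mathcal F$, the processes $\xi_u$ are independent, and each $\xi_u(t)$ has mean at most $e^{-R}$. By \eqref{condmean},
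\[
\sum_u\P(\xi_u(t^{(i)})\ge1\mid\mathcal F)\to c_i,\qquad\sum_u\P(\xi_u(t)\ge2\mid\mathcal F)\to0
\]
in probability. These are the conditions of the Poisson limit theorem for null arrays \cite{Kal}, and the required joint convergence follows. In particular $m_h(T_h)$ converges to a standard exponential variable. Since $\{M_t<h\}=\{T_h>t\}$, this gives the uniform statement. \qed

\section{From the branching random walk back to the fragmentation}\label{s6}

\subsection{Proof of Theorem \ref{A}}

\emph{Concentration.} Fix a small $\delta>0$. Let $h$ run through $d\Z$ if $d>0$, and through $\delta\Z$ otherwise. By Theorem \ref{mean} and \eqref{hscales}, the probabilities $\P(T_h\le(1-\delta)t_h)\le e^{-cp}$ are summable.

For the other direction let $k:=\lceil2\log_2\log h\rceil$, and consider the binary subtree obtained by keeping the two largest pieces of each split. With probability at least $1-h^{-2}$, all its vertices before generation $k$ have $Z(u)\le\log h$ and $W_u\le h$. In that case its $2^k$ vertices in generation $k$ are born by time $kh^{k+1}=o(t_h)$. Each has a level $s\le k\log h$, which is $o(p)$ by \eqref{hscales}.

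By Theorem \ref{E}, each of these vertices independently produces an $h$-split within time $e^st_{h-s}$ of its birth with probability at least $1/2$. By Theorem \ref{mean} and \eqref{slow}, $e^st_{h-s}\sim t_h$. Hence $\P(T_h>(1+\delta)t_h)\le h^{-2}+2^{-\log^2h}$ for large $h$, which is summable. The Borel--Cantelli lemma, monotonicity in $h$ and \eqref{slow} now give
\[
\log T_h-\Psi(h)\to0\quad\text{almost surely as }h\to\infty\text{ in }\G .
\]
Let $H=H(t)$ be a solution of $\Psi(H)=\log t$. By \eqref{slow}, eventually $T_h\le t$ for $h=\lfloor H-\delta\rfloor_\G$, and $T_h>t$ for the least $h\in\G$ with $h\ge H+\delta$. These are the stated bounds on $M_t$.

\emph{Comparison with $H_0$.} Let $\ell=\log t$, $v=v_H$ and $p=p(v)$. By \eqref{vh},
\[
z:=H-\ell=v-\log p+1,\qquad\beta\ell=-\log b(v)+O(\log p).
\]
The number $z_0:=H_0(t)-\ell$ solves $a_1(z_0)=\beta\ell$, where
\[
a_1(z'):=\max_{n\ge1}\,(nz'-\log\Phi_n+\log n!).
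\]
At $z'=z$, the increment of the expression in brackets from $n-1$ to $n$ is $v-\Lambda(n)+\log(n/p)+1$. Since $\Lambda'\ge\Lambda'(0)>0$ on $\R_+$, any maximiser satisfies $n\sim p$. For $n\sim p$, Stirling's formula gives $nz+\log n!=nv+o(p)$. Hence $a_1(z)=a(v)+o(p)$, and so
\[
a_1(z)-a_1(z_0)=a(v)+\log b(v)+o(p).
\]
The function $a_1$ is convex and increasing, and its slope at $z'$ is at least $\lfloor p(z')\rfloor$. For $z'\ge z/2$ this is at least $p/3$. The right side of the last display is $O(py)=o(pz)$ by \eqref{crudeeq}. It follows that $z_0\ge z/2$ and
\begin{equation}\label{HH0}
|H-H_0|\le\frac3p\,|a(v)+\log b(v)|+o(1)=O(y)=o(z).
\end{equation}
Thus $H-\ell\sim H_0-\ell$.

\emph{The cubic moment condition.} In this case $\Lambda(p)=O(p^{3/2})$, so $y=O(\sqrt p)$. By \eqref{HH0} it suffices to show that $\log b(v)=-a(v)+o(p)$. The upper bound follows from \eqref{chernoff} and \eqref{mellin}.

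For the lower bound, take $v_-$ and $n$ from Lemma \ref{crude}. By \eqref{chernoff} and \eqref{touch}, $b(v_--1)/b(v_-)\le4C_1yne^n$. The first bound in \eqref{surgery} with $\Delta=1$, Jensen's inequality and \eqref{U} then give $\Q^{v_-}[\tau(0)]\le n+C\log p$. Now use the second bound in \eqref{surgery} at $v_-$, with $\Delta=v-v_-\le2C_1y$, and Jensen's inequality again:
\begin{align*}
\log b(v)&\ge\log b(v_-)-\Delta(n+C\log p)+\log A(2C_1y)\\
&\ge-a(v)-O(y\log p)+\log A(2C_1y).
\end{align*}
Here $y\log p=o(p)$, and we bound the last term by \eqref{Alower}. If $Z$ is unbounded, then $p(y)=o(y)$, and the term is $o(y^2)=o(p)$. If $Z$ is bounded, then $y=O(\log p)$, and the term is $O(\log^2p)$. \qed

\subsection{Proof of Theorem \ref{B}}

Theorem \ref{mean} gives $h-\log t_h\sim v_h$, so $p_h\sim p(v_h)$. The first statement is now immediate from Theorems \ref{E} and \ref{mean}.

Suppose that the law of $Y$ has a nonzero absolutely continuous part, with density $k$. Then $\G=\R$. Write $p=p_h$. We claim that
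\begin{equation}\label{shift}
t_{h+\xi}=e^\xi t_h\,(1+o(1/p))\qquad\text{whenever }\xi=\xi_h\to0 .
\end{equation}
If not, then after exchanging $h$ and $h+\xi$ if necessary, there is $\delta>0$ such that along a subsequence $e^{-\xi}t_{h+\xi}\le t':=t_h(1-\delta/p)$.

Let $f$ be the function \eqref{fdef} for the level $h$ and the time $t'$. Let $\tilde f$ be the corresponding function for $h+\xi$ and $t_{h+\xi}$, with the same $n$ and the interval $I+\xi$. Then $\E f(S_n)\to e^{-\delta}$ and $\E\tilde f(S_n)\to1$. Directly from the definition, $\tilde f(s+\xi)\le e^{\beta\xi}f(s)$, and hence $\tilde f_1(s+\xi)\le e^{\beta\xi}f_1(s)$.

By Lemma \ref{lln}, $f_1\to e^{-\delta}$ and $\tilde f_1\to1$ in measure with respect to $k(s)\,ds$. Translation is continuous in $L^1$, so $\tilde f_1(\cdot+\xi)\to1$ in this measure too. This is a contradiction, and \eqref{shift} follows.

Now take $H=H(t):=\sup\{h:t_h\le t\}$, and let $p=p_H$. By Theorem \ref{mean} and \eqref{slow}, this differs by $o(1)$ from the function used in Theorem \ref{A}. Since $t_{H-\xi}\le t<t_{H+\xi}$ for every $\xi>0$, \eqref{shift} gives first $t_H=t(1+o(1/p))$, and then $t_{H+r/p}=t(1+(r+o(1))/p)$. Hence $m_{H+r/p}(t)\to e^{-r}$, and Theorem \ref{E} completes the proof. \qed

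\subsection{Proof of Theorem \ref{C}}

Put $\tilde\psi(z):=\psi(\beta z)+z^{3/2}$. It suffices to construct $\nu$ with $\E e^{\tilde\psi(Z)}<\infty$. Start from the non-lattice law $\nu_0:=\delta_{(2/3,1/3)}$, and set
\[
\nu_j:=(1-\pi_j)\nu_{j-1}+\pi_j\,\delta_{(1-e^{-\beta z_j},\,e^{-\beta z_j})},\qquad\pi_j:=e^{-\tilde\psi(z_j)-j}.
\]
The numbers $z_j\to\infty$ will be chosen inductively. The laws $\nu_j$ converge in total variation to a binary non-lattice law $\nu$ with the required moment.

Fix $j$ and let $z_j\to\infty$; constants may now depend on $\nu_{j-1}$. In the $\nu_{j-1}$-process, mark each vertex independently with probability $\pi_j$. Let $\zeta$ be the first time at which a marked vertex breaks, and let $t_j^*$ be the median of $\zeta$. We obtain the $\nu_j$-process up to time $\zeta$ by using the new split at that vertex.

By \eqref{mom2}, the mean number of splits by time $t\ge1$ is at most $Ct^\beta$. By Lemma \ref{moments}, the sum of the squared sizes has mean at most $Ct^{-\beta}$. So by the Cauchy--Schwarz inequality, there are at least $ct^\beta$ fragments with probability at least $0.9$. It follows that $\pi_j(t_j^*)^\beta\asymp1$, and in particular $\log t_j^*=o(z_j^2)$.

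Theorem \ref{A} for $\nu_{j-1}$ shows that, with probability tending to $1$, that process satisfies
\[
M_{t_j^*}\le\log t_j^*+C\sqrt{\log t_j^*}\le\log t_j^*+z_j/4.
\]
By \eqref{mto} and the bound on the renewal measure, the mean number of marked vertices of level at most $\log t_j^*-z_j/4$ is at most $C\pi_j(t_j^*)^\beta e^{-\beta z_j/4}=o(1)$. Distinguishing the cases $\zeta>t_j^*$ and $\zeta\le t_j^*$, we see that for large $z_j$ each of the events
\[
\{M_{t_j^*}\le\log t_j^*+z_j/4\},\qquad\{M_{t_j^*}\ge\log t_j^*+3z_j/4\}
\]
has probability at least $0.4$ under $\nu_j$.

Choose $z_j$ so large that also $t_j^*\ge j$ and $\pi_je^{t_i^*}\le2^{-j}/10$ for all $i<j$. A binary fragmentation has on average at most $e^t$ splits by time $t$, by comparison with a Yule process. So the $\nu$-process and the $\nu_i$-process can be coupled to agree up to time $t_i^*$ with probability at least $0.9$. Under $\nu$, both events above then have probability at least $0.3$ for every $j$. This rules out tightness. \qed

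\subsection{Proof of Theorem \ref{D}}

Regular variation with positive index excludes the lattice case. By \eqref{P} and H\"older's inequality, $\phi(q)<\infty$ for all $q<\beta\theta$. Equivalently, $\E e^{kY}<\infty$ for all $k<\sigma$.

Put $\Xi_r:=re^{-V_r}$. We use the theorem of Bertoin and Caballero \cite[Theorem 1]{BC}; see also \cite{BD,B03}. It states that if $Y$ is non-lattice with finite mean, then $\Xi_r$ converges in law as $r\to\infty$ to a positive variable $\Xi$ satisfying
\[
\E f(\Xi)=\E\big[K_\infty^{-1}f(K_\infty)\big]/\E Y .
\]
By Lemma \ref{moments}, $\sup_{r\ge1}\E\,\Xi_r^k<\infty$ for every $k>-\sigma$.

Let $t\to\infty$ and $\delta\to0$, and define $h$ by $e^{-\beta h}=\delta t^{-\beta}$. Then
\[
m_h(t)=\int_0^t\E\big[e^{(\beta-1)V_r}F(\delta t^{-\beta}e^{\beta V_r})\big]dr
=t^\beta\int_0^1w^{\beta-1}\,\E\big[\Xi_{tw}^{1-\beta}F\big(\delta(w/\Xi_{tw})^\beta\big)\big]dw .
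\]
Fix $0<\eta<\alpha$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $F(\delta x)\le CF(\delta)(1+x^{\theta+\eta})$ for all $x>0$ and all small $\delta$. The range $r\le1$ therefore contributes only $O(F(\delta))$.

In the remaining range, the variable inside the last expectation, divided by $F(\delta)$, is at most $C(\Xi_{tw}^{1-\beta}+\Xi_{tw}^{1-\sigma-\beta\eta})$. Both exponents exceed $-\sigma$, so these variables are uniformly integrable. By the uniform convergence theorem for regularly varying functions,
\[
m_h(t)\sim t^\beta F(\delta)\,\E\,\Xi^{1-\sigma}\int_0^1w^{\sigma-1}dw=C_*t^\beta F(\delta).
\]
For $\delta=x\delta_t$ this tends to $x^\theta$, and Theorem \ref{E} applies. \qed

\section*{Appendix}

We prove Lemma \ref{lln}. Its first assertion is a form of the Gibbs conditioning principle, for which see Csisz\'ar \cite{Csi}. For the second we combine a greedy covering argument, familiar from ergodic theory, with a truncated second moment.

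\begin{proof}[Proof of Lemma \ref{lln}]
Let $\Q$ be the law of $(Y_1,\dots,Y_n)$ tilted by $f(S_n)$. It is exchangeable, and the first $k$ steps have density $f_k(S_k)$ with respect to $\P$. Since $\sup f\le e^{o(n)}$, any sequence of events with $\P$-probability at most $e^{-cn}$ has $\Q$-probability tending to $0$.

Fix $k$ and $\delta>0$, and let $B\subseteq\R^k$ be a Borel set, possibly depending on $n$. Cut the steps into $\lfloor n/k\rfloor$ disjoint blocks of length $k$. By Hoeffding's inequality, the proportion of blocks lying in $B$ is within $\delta$ of $\P((Y_1,\dots,Y_k)\in B)$, except on an event of $\P$-probability at most $2e^{-cn}$. Take expectations under $\Q$ and use exchangeability. This shows that the laws of the first $k$ steps under $\P$ and $\Q$ are within $\delta+o(1)$ in total variation, which is the first assertion.

Next choose $\varepsilon>0$ with $e^{2\varepsilon}\rho<1$, where $\rho=\E\sum_is_i^2$. We claim that for each $\delta>0$ and all sufficiently large fixed $k_0$,
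\begin{equation}\label{maximal}
\limsup_{n\to\infty}\ \Q\big(f_k(S_k)>e^{\varepsilon k}\text{ for some }k_0\le k\le n\big)\le2\delta .\tag{A.1}
\end{equation}
Markov's inequality gives $\P(f_k(S_k)>e^{\varepsilon k})\le e^{-\varepsilon k}$, so the range $k>n/2$ is negligible. Call an index $0\le i\le n/2$ \emph{bad} if $f_k(S_{i+k}-S_i)>e^{\varepsilon k}$ for some $k\in[k_0,n/2]$.

Suppose that at least $\delta n$ indices are bad. Take the first bad index $i$ together with a corresponding block of steps $i+1,\dots,i+k$, and repeat from the first bad index that is at least $i+k$. This produces disjoint blocks, each of length at least $k_0$, with total length at least $\delta n$. Such a system is determined by its sets of left and right endpoints, each of size at most $n/k_0$. So there are at most $(ek_0)^{2n/k_0}$ systems. By independence,
\[
\P(\text{at least $\delta n$ indices are bad})\le(ek_0)^{2n/k_0}e^{-\varepsilon\delta n},
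\]
which is exponentially small if $k_0$ is large. Under $\Q$ the mean number of bad indices is therefore at most $\delta n+o(n)$. By exchangeability all indices are equally likely to be bad, and \eqref{maximal} follows.

Write $x_u:=e^{-\beta V(u)}$ and $X:=\sum_{|u|=n}x_uf(V(u))$. Let $X'$ be the same sum restricted to those $u$ for which $f_k(V(u_k))\le e^{\varepsilon k}$ for all $k_0\le k\le n$. By \eqref{mto} and \eqref{maximal}, $\E(X-X')\le2\delta+o(1)$. Let $X_k$ and $X_k'$ be the conditional expectations of $X$ and $X'$ given the sizes up to generation $k$.

For $k\ge k_0$ we have $X_k'=\sum_{|u|=k}x_uf_k'(u)$, where $f_k'(u)\in[0,e^{\varepsilon k}]$ depends only on the levels of $u_0,\dots,u_k$. Hence $X_{k+1}'-X_k'$ is a sum, over $|u|=k$, of conditionally independent centred terms bounded by $x_ue^{\varepsilon(k+1)}$. Since $\E\sum_{|u|=k}x_u^2=\rho^k$,
\[
\E(X'-X_{k_0}')^2\le\sum_{k\ge k_0}\rho^ke^{2\varepsilon(k+1)},
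\]
which is at most $\delta^2$ if $k_0$ is large. Finally, $\sum_{|u|=k_0}x_u=1$, so $\E|X_{k_0}-1|\le\E|f_{k_0}(S_{k_0})-1|=o(1)$. Altogether
\[
\E|X-1|\le2\E(X-X')+\E|X'-X_{k_0}'|+\E|X_{k_0}-1|\le5\delta+o(1),
\]
and $\delta$ is arbitrary.
\end{proof}

\end{document}
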